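\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=,citecolor=]{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\kk}{\mathsf{k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\title{Divided powers and formality of cochains on $BG$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benson and Greenlees that
$C^*(BG;\kk)$ is formal when $G$ is a compact Lie group with maximal
torus $T$ and $|N_G(T)/T|$ is invertible in $\kk$. The proof consists of
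evaluating cochains on the divided powers of one invariant $2$-cycle,
and works over any commutative ring $\kk$.
\end{abstract}

\maketitle

\section{Introduction}

The cochains on the classifying space of a torus $T$ have long been known
to be formal. Indeed, Gugenheim and May~\cite[Theorem~4.1]{GM} construct a
quasi-isomorphism of differential graded (DG) algebras
$C^*(BT;\kk)\to H^*(BT;\kk)$. Benson and Greenlees~\cite{BG} proved that
$C^*(BG;\bF_p)$ is formal for every compact Lie group $G$ with maximal
torus $T$, provided that $p$ does not divide $|N_G(T)/T|$. Some such
condition is needed, as the cyclic group of odd prime order $p$
shows~\cite{BG:cyclic}. We reprove their theorem by writing down three
explicit quasi-isomorphisms.

We know of two earlier proofs. The original one replaces $G$, up to
$p$-completion, by a locally finite group, grades its group algebra with
the help of K\H{o}nig's lemma, and applies Kadeishvili's theorem. The
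second is due to Horel~\cite[Section~5.1]{Horel}, who obtains the stronger
conclusion of $E_2$-formality. He uses obstruction theory for diagrams of
$E_2$-algebras, and a computation of Quillen cohomology based on Cohen's
homology operations. The proof below needs no completion, homotopy
transfer or obstruction theory.

Throughout, $G$ is a compact Lie group, not necessarily connected, $T$ is
a maximal torus, $N=N_G(T)$ and $W=N/T$. We fix a commutative ring $\kk$ in
which $|W|$ is invertible, so that taking $W$-invariants is exact on
$\kk W$-modules. A space is identified with its singular simplicial set.
Chains and cochains are normalised, $C_*Y$ denotes integral chains, and
cochains are graded cohomologically. A DG algebra is \emph{formal} if it
is joined to its cohomology by a zigzag of quasi-isomorphisms of DG
algebras. Over a field this is the same as formality as an $A_\infty$
algebra.

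As in~\cite{Horel}, the plan is to make the formality of $BT$ equivariant
for $W$, and then take invariants. We model $BT$ by a simplicial abelian
group $K$ with one vertex and one edge. Every $2$-chain $z$ on $K$ is then
a primitive cycle, so $\exp(z)=\sum z^n/n!$ is a grouplike cycle, and
evaluation on it is a map of DG algebras. Since $z$ is subject to no
equations, we can make it invariant just by summing over $W$. This gives
the following theorem, whose case $\kk=\bF_p$
is~\cite[Theorem~1.1]{BG}.

\begin{theorem}\label{th:main}
Let $T$ be a maximal torus of a compact Lie group $G$, and let $\kk$ be a
commutative ring in which $|N_G(T)/T|$ is invertible. Then the DG algebra
$C^*(BG;\kk)$ is formal.
\end{theorem}

Section~\ref{se:divided} recalls why $z^n/n!$ makes sense integrally.
We pass from $BG$ to $K$ in Section~\ref{se:approx}, and finish the proof
in Section~\ref{se:formal}. Section~\ref{se:final} contains an example and
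further comparison with earlier work.

\section{Divided powers}\label{se:divided}

Let $K$ be a simplicial abelian group, let $S$ be a commutative ring whose
additive group is torsion free, and set $C=S\otimes C_*K$. The shuffle map
followed by the addition of $K$ makes $C$ a graded commutative DG algebra
over $S$, naturally in $K$ and $S$. We use the standard fact that the
Alexander--Whitney diagonal $\Delta\colon C\to C\otimes_SC$ is a
homomorphism of algebras; see~\cite[Section~17]{EM}
or~\cite[Section~2.6]{Franz:DJ}. Both $C$ and $C\otimes_SC$ are free over
$S$, and hence torsion free.

The next lemma belongs to the classical theory of divided powers, see
Cartan~\cite{Cartan}. We give the proof in full.

\begin{lemma}\label{le:divided}
Suppose that $K_0=K_1=0$, and let $z\in C_2$. For each $n\ge0$ there is a
unique $z_n\in C_{2n}$ with $z^n=n!\,z_n$, and
\[ dz_n=0,\qquad \Delta z_n=\sum_{i+j=n}z_i\otimes z_j. \]
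\end{lemma}

\begin{proof}
Represent $z$ by an element of the group ring $S[K_2]$. For a pair
$P=\{a,b\}$ in $\{1,\dots,2n\}$, let $s_P\colon S[K_2]\to S[K_{2n}]$ be
induced by the monotone surjection $\{0,\dots,2n\}\to\{0,1,2\}$ that steps
up on reaching $a$ and on reaching $b$. By the definition of the shuffle
map, $z^n$ is represented by
\[ \sum\sgn(P_1,\dots,P_n)\,s_{P_1}(z)\cdots s_{P_n}(z). \]
Here the sum is over ordered partitions of $\{1,\dots,2n\}$ into pairs,
the products are taken in the commutative ring $S[K_{2n}]$, and the sign
is that of the permutation listing $P_1,\dots,P_n$ in turn, each in
increasing order. Reordering the pairs changes neither the product nor,
as they have even size, the sign. So the sum is $n!$ times the sum over
unordered partitions, and $z_n$ exists. It is unique because $C$ is
torsion free.

Since $C_0=S\cdot1$ and $C_1=0$, we have $dz=0$ and
$\Delta z=z\otimes1+1\otimes z$. Thus $d(z^n)=0$ and
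$\Delta(z^n)=\sum_{i+j=n}\binom{n}{i}z^i\otimes z^j$. Now cancel $n!$.
\end{proof}

\section{Abelian approximations}\label{se:approx}

Here we replace $BG$ by a simplicial abelian group with an action of $W$.
Let $X=EG/T$, a model for $BT$. The group $W$ acts freely on $X$, with
quotient $EG/N=BN$. Singular simplices lift along the covering $X\to BN$,
so $C^*(BN;\kk)=C^*(X;\kk)^W$.

We start with the familiar reduction to the normaliser, for which
see Borel~\cite{Borel} and Feshbach~\cite{Feshbach}. Its proof uses the
following theorem of Bott~\cite{Bott}: for connected $G$, the group
$H_*(G/T;\bZ)$ is free of rank $|W|$ and concentrated in even degrees.
The same then holds for all $G$, because $N$ meets every component of $G$
by the conjugacy of maximal tori.

\begin{lemma}\label{le:normaliser}
The map $C^*(BG;\kk)\to C^*(X;\kk)^W$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $R=\bZ[1/|W|]$. The covering $G/T\to G/N$ has degree $|W|$, so $G/N$
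has Euler characteristic one. By transfer, $H_*(G/N;R)$ is a summand of
$H_*(G/T;R)$, and so is free and concentrated in even degrees. It follows
that $G/N$ has the $R$-homology of a point, and hence the
$\kk$-cohomology of a point. The Serre spectral sequence of
$G/N\to BN\to BG$ now gives $H^*(BG;\kk)\cong H^*(BN;\kk)$.
\end{proof}

Let $L=H_2(X;\bZ)$, a lattice of rank $r=\dim T$ on which $W$ acts. Put
$L^*=\Hom(L,\bZ)$, let $S=\Sym(L^*)$ with $L^*$ in degree two, and write
$S_\kk=S\otimes\kk$.

We take $K$ to be the standard simplicial Eilenberg--Mac\,Lane space
$K(L,2)$, see~\cite[Sections~23 and~24]{May}. Thus $K_n$ is the group of
normalised $L$-valued $2$-cocycles on the standard $n$-simplex, so that
$K_0=K_1=0$ and $K_2=L$. The group $W$ acts on $K$ through its action
on~$L$. Each $\lambda\in L^*$, viewed as a function on $K_2$, is a
cocycle, and this identifies $L^*$ with $H^2(K;\bZ)$. We also have
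$L^*=H^2(X;\bZ)$. Both $X$ and $K$ have the weak homotopy type of
$(\bC P^\infty)^r$, so these identifications extend to
\[ H^*(X;\kk)=S_\kk=H^*(K;\kk). \]

\begin{proposition}\label{pr:approx}
There is a $W$-equivariant simplicial map $f\colon X\to K$ such that
$f^*\colon C^*(K;\kk)\to C^*(X;\kk)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
The $2$-cycles form a direct summand of $C_2X$, so there is a homomorphism
$u\colon C_2X\to L$ sending each cycle to its homology class. Set
\[ v(\sigma)=\sum_{w\in W}w^{-1}u(w\sigma). \]
Then $v$ is equivariant, and sends each cycle to $|W|$ times its class. In
particular $v$ is a cocycle. Define $f$ by sending an $n$-simplex of $X$
to the pullback of $v$ along that simplex. This is an equivariant
simplicial map, and $f^*\lambda=\lambda\circ v$ represents $|W|\lambda$
for all $\lambda\in L^*$. So in cohomology, $f^*$ is the endomorphism of
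$S_\kk$ that multiplies each generator by the unit $|W|$.
\end{proof}

\section{Formality}\label{se:formal}

We keep the notation of the last section, and apply
Section~\ref{se:divided} to $C=S\otimes C_*K$.

\begin{theorem}\label{th:formal}
There is a $W$-equivariant quasi-isomorphism of DG algebras
$\varphi\colon C^*(K;\kk)\to S_\kk$, where $S_\kk$ has zero differential.
\end{theorem}

\begin{proof}
Choose dual bases $e_1,\dots,e_r$ of $L$ and $t_1,\dots,t_r$ of $L^*$, and
write $[l]\in C_2K$ for the $2$-simplex given by $l\in L$. Set
\[ z=\sum_{w\in W}\sum_{i=1}^r wt_i\otimes[we_i]\in C_2, \]
and let $z_n=z^n/n!$ be as in Lemma~\ref{le:divided}. The diagonal action
of $W$ on $C$ is by ring automorphisms and fixes $z$, so it fixes each
$z_n$. Extending cochains to $S$-linear maps $C\to S_\kk$, we define
\[ \varphi(c)=\begin{cases}
c(z_n)&\text{if $c$ has degree $2n$,}\\
0&\text{if $c$ has odd degree.}
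\end{cases} \]
The coefficients of $z_n$ have degree $2n$ in $S$, so $\varphi$ preserves
degrees. It is unital since $z_0=1$, it kills coboundaries since $dz_n=0$,
and it is equivariant since $(wc)(z_n)=(wc)(wz_n)=w(c(z_n))$.

If $a$ and $b$ are cochains of degrees $2i$ and $2j$, then
\[ \varphi(a\cup b)=(a\otimes b)(\Delta z_{i+j})
=a(z_i)\,b(z_j)=\varphi(a)\varphi(b). \]
If $a$ or $b$ has odd degree then both ends of this equation are zero,
because $\Delta z_n$ involves only chains of even degree. Hence $\varphi$
is a map of DG algebras.

Finally, $we_1,\dots,we_r$ and $wt_1,\dots,wt_r$ are dual bases for each
$w$, so for $\lambda\in L^*$ we have
\[ \varphi(\lambda)=\sum_{w\in W}\sum_{i=1}^r\lambda(we_i)\,wt_i
=|W|\lambda. \]
So in cohomology $\varphi$ also multiplies each generator of $S_\kk$ by
the unit $|W|$, and is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
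Taking $W$-invariants is exact, so Lemma~\ref{le:normaliser},
Proposition~\ref{pr:approx} and Theorem~\ref{th:formal} give
quasi-isomorphisms of DG algebras
\[ C^*(BG;\kk)\longrightarrow C^*(X;\kk)^W
\xleftarrow{\ f^*\ }C^*(K;\kk)^W
\xrightarrow{\ \varphi\ }(S_\kk)^W. \]
The last of these algebras has zero differential.
\end{proof}

\section{Final remarks}\label{se:final}

The maps $f$ and $\varphi$ exist over $\bZ$ for every $G$, and each of
them multiplies $H^{2n}$ by $|W|^n$. The hypothesis on $\kk$ is used only
to see that the arrows in the zigzag are quasi-isomorphisms. In particular
the proof includes disconnected groups in characteristic zero, for which
another argument is sketched by Peirce~\cite[Theorem~A.1]{Peirce}.

To see what the sum over $W$ achieves, take the example
$G=T^2\rtimes\bZ/2$ of~\cite{BG}, with $\bZ/2$ acting by inversion. The
obvious cycle $t_1\otimes[e_1]+t_2\otimes[e_2]$ is not invariant, since
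$[-e_i]$ is homologous to $-[e_i]$ but not equal to it. Our cycle is
\[ z=t_1\otimes\bigl([e_1]-[-e_1]\bigr)+t_2\otimes\bigl([e_2]-[-e_2]\bigr). \]
Whenever $2$ is invertible in $\kk$, it shows that $C^*(BG;\kk)$ is
quasi-isomorphic to the subring $\kk[t_1^2,t_1t_2,t_2^2]$ of
$\kk[t_1,t_2]$, which is not a polynomial ring. This step is the
counterpart of the choice in~\cite{BG} of invariant generators for the
radicals of a tower of group algebras. Here there is one choice to make
instead of infinitely many compatible ones.

For trivial $W$, Theorem~\ref{th:formal} is the formality of $BT$, and is
not new. The closest constructions to $\varphi$ that we know are those of
Gugenheim and May~\cite{GM} and Franz~\cite{Franz:homog}. Franz builds a
quasi-isomorphism recursively from a choice of $1$-cycles on $T$, and
Franz and Fu~\cite[Section~4]{FF} compare different choices up to
homotopy. Formality of general diagrams of Eilenberg--Mac\,Lane spaces is
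studied by Solomadin and Touz\'e~\cite{ST}, using bar constructions and
divided power algebras. What we have added is the observation that a map
of this kind is given by the closed formula $c\mapsto c(\exp z)$, in which
summing $z$ over $W$ makes it strictly equivariant. We do not claim to
recover the $E_2$-formality proved in~\cite{Horel}.

\begin{thebibliography}{99}

\bibitem{BG:cyclic}
D.~J. Benson and J.~P.~C. Greenlees, \emph{Massey products in the homology
of the loop space of a $p$-completed classifying space: finite groups with
cyclic Sylow $p$-subgroups}, Proc. Edinb. Math. Soc. \textbf{64} (2021).

\bibitem{BG}
D.~J. Benson and J.~P.~C. Greenlees, \emph{Formality of cochains on $BG$},
Bull. Lond. Math. Soc. \textbf{55} (2023).

\bibitem{Borel}
A.~Borel, \emph{Topics in the homology theory of fibre bundles}, Lecture
Notes in Math., vol.~36, Springer, 1967.

\bibitem{Bott}
R.~Bott, \emph{An application of the Morse theory to the topology of
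Lie-groups}, Bull. Soc. Math. France \textbf{84} (1956), 251--281.

\bibitem{Cartan}
H.~Cartan, \emph{Puissances divis\'ees}, S\'eminaire Henri Cartan
\textbf{7} (1954/55), Expos\'e~7.

\bibitem{EM}
S.~Eilenberg and J.~C. Moore, \emph{Homology and fibrations~I. Coalgebras,
cotensor product and its derived functors}, Comment. Math. Helv.
\textbf{40} (1966), 199--236.

\bibitem{Feshbach}
M.~Feshbach, \emph{Some general theorems on the cohomology of classifying
spaces of compact Lie groups}, Trans. Amer. Math. Soc. \textbf{264}
(1981), 49--58.

\bibitem{Franz:homog}
M.~Franz, \emph{The cohomology rings of homogeneous spaces},
arXiv:1907.04777.

\bibitem{Franz:DJ}
M.~Franz, \emph{Homotopy Gerstenhaber formality of Davis--Januszkiewicz
spaces}, arXiv:1907.04782.

\bibitem{FF}
M.~Franz and X.~Fu, \emph{Cohomology of smooth toric varieties:
naturality}, arXiv:2104.03825.

\bibitem{GM}
V.~K.~A.~M. Gugenheim and J.~P. May, \emph{On the theory and applications
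of differential torsion products}, Mem. Amer. Math. Soc. \textbf{142}
(1974).

\bibitem{Horel}
G.~Horel, \emph{$E_2$-formality via obstruction theory}, arXiv:2407.16236.

\bibitem{May}
J.~P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand,
1967.

\bibitem{Peirce}
T.~Peirce, \emph{The nucleus of a compact Lie group, and support of
singularity categories}, arXiv:2405.00457.

\bibitem{ST}
G.~Solomadin and A.~Touz\'e, \emph{On formality of diagrams of
Eilenberg--MacLane spaces}, arXiv:2604.22435.

\end{thebibliography}

\end{document}
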